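\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}
\title{Phase shift operator and evolution within a cycle:\\
optimal accuracy in finite dimensional Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A modified phase shift operator in the Pegg-Barnett formalism is known to
supply the phase factor that an oscillator acquires in a full cycle. We
determine how well it can follow the oscillator during the cycle. If the
factor has to be acquired within a time window of length $\Delta$, the least
error in dimension $d$ is $\tan^{2d}(\pi/4-\Delta/16)$, up to powers of $d$.
It is $e^{-d\Delta/4}$ if one state has to serve for all factors. The optimum
over all Hamiltonians is $\tan^{d}(\pi/4-\Delta/8)$, and the same operator
attains it in another basis. Consequently a finite clock can apply any unitary
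autonomously, with exponentially small error and with no disturbance after each
cycle. We also show that the least defect in the canonical number-phase
commutation relation is $e^{-8Gd/\pi}$ up to powers of $d$, where $G$ is
Catalan's constant.
\end{abstract}
\maketitle

The Pegg-Barnett (PB) theory \cite{pb} describes the phase of an oscillator in
a Hilbert space of finite dimension $d=s+1$. Its phase shift operator advances
the phase in steps of $2\pi/d$, and so it is a natural candidate for the time
evolution operator. However, $d$ such steps give the identity, whereas the
state of a finite dimensional oscillator can change sign in one period
\cite{pati}. Johal \cite{johal} showed that the shift operator of a deformed
oscillator algebra supplies the missing factor. The same question arises for
quantum clocks, where the PB phase states are the time states of Salecker,
Wigner and Peres \cite{swp}. A clock which runs freely, except for acquiring a
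chosen phase factor at a chosen time, can apply a unitary to another system
without external control. An infinite clock does this exactly \cite{mal}, and
a finite one cannot \cite{wh}. The best results for finite clocks known to us
are those of Woods, Silva and Oppenheim \cite{wso}, developed further in
\cite{wh}. With Gaussian states and a potential depending on the phase, they
make the disturbance of the clock exponentially small in $d$ at a fixed
tolerance for the error of the timed unitary. When both errors are to vanish,
their bounds fall faster than any power of $d$ but not exponentially.

We begin by fixing the notation, with $\hbar=\omega=1$. The number operator
$N$ has eigenstates $|n\rangle$, $n=0,\dots,s$. The phase states and the phase
operator are
\be
|\theta_m\rangle=\frac1{\sqrt d}\sum_{n=0}^s e^{in\theta_m}|n\rangle,\qquad
\theta_m=\theta_0+\frac{2\pi m}{d},\qquad
\Phi=\sum_{m=0}^s\theta_m|\theta_m\rangle\langle\theta_m| .
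\ee
For $0\le\eta<1$, the generalized number states of \cite{johal} are
$|n+\eta\rangle=e^{-i\eta\Phi}|n\rangle$. They are the eigenstates of
\be
{\cal N}_\eta=e^{-i\eta\Phi}(N+\eta)e^{i\eta\Phi}.
\ee
With $q=e^{2\pi i/d}$, the modified shift operator and its cyclic property read
\be
q^{-{\cal N}_\eta}=\sum_{m=1}^{s}|\theta_{m-1}\rangle\langle\theta_m|
+e^{-2\pi i\eta}|\theta_s\rangle\langle\theta_0|,\qquad
\left(q^{-{\cal N}_\eta}\right)^d=e^{-2\pi i{\cal N}_\eta}=e^{-2\pi i\eta}.
\label{cyc}
\ee
The oscillator Hamiltonian of \cite{pati} equals $N+1/2$ except on the top
level. Thus $\eta=1/2$ gives the right sign after one period, except on
$|s\rangle$ when $d$ is odd.

This comparison concerns the single time $t=2\pi$. It does not tell us whether
$e^{-it{\cal N}_\eta}\psi$ follows the free motion $e^{-itN}\psi$ at other
times. For $\eta\ne0$ the two vectors cannot coincide on any time interval,
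since by analyticity they would then coincide at $t=2\pi$. We therefore fix
$0<t_1<t_2<2\pi$, put $\Delta=t_2-t_1$, and ask that the phase factor be
acquired between $t_1$ and $t_2$. Let $\zeta(t)=1$ on $[0,t_1]$ and
$\zeta(t)=e^{-2\pi i\eta}$ on $[t_2,2\pi]$. For a Hermitian operator $K$ on the
$d$ dimensional space and a unit vector $\psi$, define
\be
\varepsilon_\eta(K,\psi)=\sup_t\big\|e^{-itK}\psi-\zeta(t)e^{-itN}\psi\big\|,
\qquad
\varepsilon'_\eta(K,\psi)=\sup_t
\big|\langle e^{-itN}\psi|e^{-itK}\psi\rangle-\zeta(t)\big|,
\label{err}
\ee
where $t$ runs over $[0,t_1]\cup[t_2,2\pi]$. Expanding the square of the norm
shows that $\varepsilon_\eta^2\le2\varepsilon'_\eta$.

Our aim is to find how small these errors can be, both for the shift operator
and for arbitrary $K$. The answers involve the rates
\be
\gamma_x=x\ln\cot\left(\frac\pi4-\frac{\Delta}{8x}\right)
=\int_0^{\Delta/4}\frac{dy}{\cos(y/x)}
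=\frac\Delta4+\frac{\Delta^3}{384x^2}+\cdots,\qquad x\ge1,
\ee
which decrease to $\Delta/4$ as $x\to\infty$. We write $A\lesssim B$ if
$A\le d^{\,C}B$ for all large $d$, where $C$ depends only on the parameters held
fixed, and $A\simeq B$ if $A\lesssim B\lesssim A$. Throughout, $d\ge3$ is large
enough that $b=\Delta/2+\pi/d$ is less than $\pi$. We shall prove the following.

i) {\it Let $r\ge2$ and $0=\eta_1<\eta_2<\dots<\eta_r<1$ be fixed. Then}
\be
\min_\psi\max_j\varepsilon_{\eta_j}({\cal N}_{\eta_j},\psi)\simeq e^{-\gamma_rd}.
\label{res1}
\ee
{\it In particular, the rate for a single nonzero $\eta$ is $\gamma_2$.}

ii) {\it If one state has to serve for all $\eta$, then}
\be
\frac{e^{-\pi/2}}{\sqrt d}\,e^{-d\Delta/4}\le
\min_\psi\sup_{0\le\eta<1}\varepsilon_\eta({\cal N}_\eta,\psi)\le
\frac{8\sqrt d}{\cosh[(d-2)\Delta/4]-1}.
\label{res2}
\ee
{\it The upper bound holds for an explicit state with
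$\langle s|\psi\rangle=0$.}

iii) {\it For $0<\eta<1$, every Hermitian $K$ and every unit vector $\psi$
satisfy}
\be
\varepsilon_\eta(K,\psi)\ge\frac{2\sin\pi\eta}{5\,d^{3/2}}
\tan^{s}\frac{\pi-b}{4}\simeq e^{-\gamma_1d}.
\label{res3}
\ee
{\it Conversely, for $\eta_j$ as in} i), {\it there are a unit vector $\psi$ and
operators $K_j$ unitarily equivalent to ${\cal N}_{\eta_j}$, with $K_1=N$, such
that}
\be
\max_j\varepsilon'_{\eta_j}(K_j,\psi)\lesssim e^{-2\gamma_{r/2}d}.
\label{res4}
\ee
{\it Taking $r=2$, we have for each fixed $0<\eta<1$}
\be
\inf_{K,\psi}\varepsilon_\eta(K,\psi)\simeq e^{-\gamma_1d},\qquad
\inf_{K,\psi}\varepsilon'_\eta(K,\psi)\simeq e^{-2\gamma_1d}.
\label{res5}
\ee

To start with, we join the two time intervals into one, $I=[t_2-2\pi,t_1]$. It
has length $2\pi-\Delta$ and contains $0$. If $e^{-2\pi iK}=e^{-2\pi i\eta}$,
then in Eq.~(\ref{err}) we may replace $\zeta$ by $1$ and let $t$ run over $I$.
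This applies to ${\cal N}_\eta$ and to all operators unitarily equivalent to it.
With a vector $\psi$ we associate the exponential sum
\be
f_\eta(\theta)=\sum_{n=0}^s\langle n+\eta|\psi\rangle e^{-i(n+\eta)\theta},
\qquad\text{so that}\qquad
\langle\theta_m|e^{-it{\cal N}_\eta}|\psi\rangle=\frac{f_\eta(\theta_m+t)}{\sqrt d}.
\label{wave}
\ee
The points $\theta_m+t$ with $t\in I$ fill an interval $J$ of length $4\pi-2b$.
Conjugation by $e^{icN}$ leaves $N$ unchanged and replaces $\theta_0$ by
$\theta_0+c$ in ${\cal N}_\eta$. We may therefore choose $\theta_0$ so that
$J=[-2\pi+b,2\pi-b]$. If $f_\eta$ and $f_0$ come from the same unit vector
$\psi$, Eq.~(\ref{wave}) gives
\be
\sup_J|f_\eta-f_0|\le\sqrt d\;\varepsilon_\eta({\cal N}_\eta,\psi).
\label{red1}
\ee
In the other direction, let $f_\eta$ and $f_0\neq0$ be any sums with the
respective frequencies $n+\eta$ and $n$, and let $\psi_\eta$ and $\psi_0$ be the
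corresponding vectors. Then
$\|e^{-it{\cal N}_\eta}\psi_\eta-e^{-itN}\psi_0\|\le\sup_J|f_\eta-f_0|$ for
$t\in I$. Using this at time $0$ and at time $t$, we get
\be
\|\psi_\eta-\psi_0\|\le\sup_J|f_\eta-f_0|,\qquad
\varepsilon_\eta\Big({\cal N}_\eta,\frac{\psi_0}{\|\psi_0\|}\Big)
\le\frac{2}{\|\psi_0\|}\sup_J|f_\eta-f_0| .
\label{red2}
\ee

We can now prove ii). For the upper bound we periodize a window of the
Dolph-Chebyshev type \cite{dolph}. A similar periodization was used for Fourier
matrices in \cite{barnett}. Let
\be
\phi(\theta)=e^{-is\theta/2}
\cosh\left(\frac{s-1}{2}\sqrt{\frac{\Delta^2}{4}-\theta^2}\right)
\left(\frac{\sin(\theta/4)}{\theta/4}\right)^2 .
\label{phi}
\ee
The function $e^{is\theta/2}\phi(\theta)$ is entire of exponential type $s/2$
and integrable on the real line. By the Paley-Wiener theorem,
$\phi(\theta)=\int w(\lambda)e^{-i\lambda\theta}d\lambda$, where $w$ is
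continuous and vanishes outside $(0,s)$. Poisson summation gives
\be
f_\eta(\theta):=\sum_{n=0}^sw(n+\eta)e^{-i(n+\eta)\theta}
=\sum_{k\in\mathbb Z}e^{2\pi ik\eta}\phi(\theta+2\pi k).
\ee
The term $k=0$ does not depend on $\eta$. For $\theta\in J$ and $k\ne0$ we have
$|\theta+2\pi k|\ge\Delta/2$, so the hyperbolic cosine has modulus at most $1$.
The last factor of Eq.~(\ref{phi}) sums to $1$ over even $k$ and to $1$ over odd
$k$. Hence $|f_\eta-f_0|\le4$ on $J$. Also, the vector
$\psi_0=\sum_nw(n)|n\rangle$ satisfies
$\sqrt d\,\|\psi_0\|\ge|f_0(0)|\ge\phi(0)-1$. Now Eq.~(\ref{red2}) gives the
upper bound in Eq.~(\ref{res2}), and $\langle s|\psi_0\rangle=w(s)=0$.

For the lower bound, take any unit vector $\psi$ with its sums (\ref{wave}).
Put $\varepsilon=\sup_\eta\varepsilon_\eta({\cal N}_\eta,\psi)$ and
$F=\int_0^1f_\eta\,d\eta$. Since $F(\theta_m)=\sqrt d\langle\theta_m|\psi\rangle$,
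we have $|F(\theta_m)|\ge1$ for some $m$. For integers $k\ne0$,
\be
F(\theta+2\pi k)=\int_0^1e^{-2\pi ik\eta}\,[f_\eta(\theta)-f_0(\theta)]\,d\eta .
\ee
The translates $J+2\pi k$, $k\neq0$, cover the real half-lines $|\theta|\ge b$,
so $|F|\le\sqrt d\,\varepsilon$ there by Eq.~(\ref{red1}). In the plane cut
along these half-lines, the function
$\ln|e^{id\theta/2}F(\theta)|-(d/2)\,{\rm Re}\sqrt{b^2-\theta^2}$ is
subharmonic. It is bounded above, because the frequencies of $F$ lie in $[0,d]$
and ${\rm Re}\sqrt{b^2-\theta^2}\ge|{\rm Im}\,\theta|$. The maximum principle
gives $1\le\sqrt d\,\varepsilon\,e^{db/2}$, which completes the proof of ii).

For i) and iii) we need to know how small an exponential sum can be on an
interval. For equally spaced frequencies this is classical
\cite{dolph,slepian}. If $P(u)=\sum_{k=k_0}^{k_0+M}p_ke^{-iku}$ and $0<a<\pi$,
then
\be
\sup_{u\in\mathbb R}|P(u)|\le\cot^M(a/4)\sup_{|u|\le a}|P(u)| ,
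\label{bw}
\ee
and the same holds for any other interval of length $2a$. To see this, put
$v=\sin(u/2)/\sin(a/2)$ and take the branch with $|v+\sqrt{v^2-1}|\ge1$. The
function $\ln|e^{i(k_0+M/2)u}P(u)|-M\ln|v+\sqrt{v^2-1}|$ is periodic, bounded
above, and subharmonic off $[-a,a]+2\pi\mathbb Z$. The maximum principle gives
Eq.~(\ref{bw}), since $|v+\sqrt{v^2-1}|\le\cot(a/4)$ for real $u$.

Our frequencies $n+\eta_j$ are not equally spaced. List them as
$\lambda_0<\dots<\lambda_{rd-1}$, so that $\lambda_{rn+j-1}=n+\eta_j$ and
$|\lambda_k-k/r|<1$. Let $R(u)=\sum_kc_ke^{-i\lambda_ku}$, let
$0<\sigma<\pi r$, and put $\rho=\tan(\sigma/4r)$. We claim that
\begin{align}
\sup_{|u|\le\sigma}|R|&\gtrsim\rho^{rd}\max_k|c_k|
&&\text{for every }R,\label{low}\\
\sup_{|u|\le\sigma}|R|&\lesssim\rho^{rd}
&&\text{for some $R$ with $(-1)^kc_k\ge0$ and $\textstyle\sum_k|c_k|=1$},
\label{up}
\end{align}
uniformly for $\sigma$ in compact subsets of $(0,\pi r)$.

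Both claims follow by moving the zeros of an entire function, a standard device
in nonharmonic Fourier analysis \cite{red}. For a complex measure $g$ on
$[-\sigma,\sigma]$, write $\hat g(x)=\int e^{-ixu}dg(u)$, and let $\|g\|$ be its
total variation. Let $k$ run over a set of nonzero integers with $|k|\le rd$.
Let $x_k$ and $y_k$ be real numbers within distance $3$ of $k/r$, with the $y_k$
bounded away from zero uniformly in $d$. Suppose that $\hat g(0)\ne0$, and that
$\hat g$ vanishes at the distinct points $x_k$ and at one more real point $x'$
with $|x'|\le d$. Then there is a measure $h$ on $[-\sigma,\sigma]$ with
\be
\hat h(0)=\hat g(0),\qquad \hat h(y_k)=0,\qquad \|h\|\lesssim\|g\|.
\label{move}
\ee
Indeed, the function
\be
\hat h(x)=\hat g(x)\,\frac{x'}{x'-x}\prod_k\frac{x_k}{y_k}\,\frac{x-y_k}{x-x_k}
\ee
is entire of exponential type at most $\sigma$ and has the required values. On
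the line ${\rm Im}\,x=1$ we have $|\hat g|\le e^\sigma\|g\|$, and the product has
modulus at most $\exp\sum_k(6/|y_k|+6/|x-x_k|)$. This sum is $O(\ln d)$ uniformly
in $x$, because the denominators are bounded below and each unit interval
contains a bounded number of the $x_k$ and $y_k$. So the $L^2$ norm of $\hat h$
on this line is $\lesssim\|g\|$. By the Paley-Wiener theorem, $\hat h$ is the
transform of a function on $[-\sigma,\sigma]$ whose $L^2$ norm, and hence $L^1$
norm, is $\lesssim\|g\|$.

To prove Eq.~(\ref{low}), fix an index $l$ and consider the sums
$\sum_{k=-l}^{rd-l}p_ke^{-iku/r}$. By Eq.~(\ref{bw}), $|p_0|$ is at most
$\rho^{-rd}$ times the maximum modulus of the sum on $[-\sigma,\sigma]$. The
Hahn-Banach theorem gives a measure with $\|g\|\le\rho^{-rd}$, $\hat g(0)=1$, and
$\hat g(k/r)=0$ for all nonzero $k$ in this range. Take $x'=(rd-l)/r$, and move
the other zeros $x_k=k/r$ to $y_k=\lambda_{l+k}-\lambda_l$. Then
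$c_l=\int e^{i\lambda_lu}R(u)\,dh(u)$, and Eq.~(\ref{low}) follows from
Eq.~(\ref{move}).

To prove Eq.~(\ref{up}), let $\kappa>0$ be the minimum of its left side over the
convex set of sums specified there. By the separation theorem there is a measure
with $\|g\|\le1$ and $(-1)^k{\rm Re}\,\hat g(\lambda_k)\ge\kappa$ for all $k$.
Averaging $g$ with its reflected complex conjugate makes $\hat g$ real on the
real axis. It then has a zero between any two consecutive $\lambda_k$. Put
$M=\lfloor rd/2\rfloor-1$ and shift the origin of $x$ to $\lambda_M$. Move the
zeros in the $M$ nearest gaps on each side to $y_k=k/r$, $0<|k|\le M$, and take
for $x'$ the zero in the next gap on the right. With the Chebyshev polynomial
$T_M$, let
\be
Q(u)=T_M\!\left(\frac{\sin(u/2r)}{\sin(\sigma/2r)}\right)^{2}
=\sum_{|k|\le M}Q_ke^{-iku/r}.
\ee
Since $Q\ge0$, we have $|Q_k|\le Q_0$, and so
$(2M+1)Q_0\ge Q(\pi r)\ge\rho^{-2M}/4$. Since $Q\le1$ on $[-\sigma,\sigma]$, we
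also have $Q_0\kappa\le|\int Q\,dh|\lesssim1$. Thus $\kappa\lesssim\rho^{2M}$,
and $2M\ge rd-3$ gives Eq.~(\ref{up}).

Next we relate $r$ separate sums to a single one. Let $z_j=e^{-2\pi i\eta_j}$ and
$\beta_j=\prod_{l\ne j}(z_j-z_l)^{-1}$. Lagrange interpolation gives
$\sum_j\beta_jz_j^k=0$ for $k=0,\dots,r-2$. Every $R$ can be written uniquely as
$\sum_j\beta_jf_{\eta_j}$, where $f_{\eta_j}$ has the frequencies $n+\eta_j$. For
these $k$,
\be
R(u+2\pi k)=\sum_{j=2}^r\beta_jz_j^k\,[f_{\eta_j}(u)-f_0(u)].
\ee
The matrix $(\beta_jz_j^k)$ is of Vandermonde type, invertible, and independent
of $d$. Therefore
\be
\max_{0\le k\le r-2}|R(u+2\pi k)|\simeq\max_j|f_{\eta_j}(u)-f_0(u)| .
\label{fold}
\ee

Statement i) now follows. As $u$ runs over $J$, the points $u+2\pi k$ in
Eq.~(\ref{fold}) fill an interval of half-length $\sigma=\pi r-b$, for which
$\rho^{rd}\simeq e^{-\gamma_rd}$. Translating this interval changes only the
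phases of the $c_k$. If all the $f_{\eta_j}$ come from one unit vector, then
$\max|c_k|\ge|\beta_1|/\sqrt d$, and Eqs.~(\ref{red1}), (\ref{low}) and
(\ref{fold}) give the lower bound in Eq.~(\ref{res1}). For the upper bound, take
a translate of the sum in Eq.~(\ref{up}). Then
$|f_{\eta_j}-f_0|\lesssim e^{-\gamma_rd}$ on $J$, and at least one of the vectors
$\psi_{\eta_j}$ has norm $\gtrsim1$. The first part of Eq.~(\ref{red2}) shows
that $\|\psi_0\|\gtrsim1$, and the second part gives the result.

We turn to an arbitrary Hermitian $K$, and write
$\varepsilon=\varepsilon_\eta(K,\psi)$. Since
$\|(e^{-2\pi iK}-e^{-2\pi i\eta})\psi\|\le\varepsilon$, the triangle inequality
gives $\|(e^{-itK}-e^{-itN})\psi\|\le2\varepsilon$ for all $t\in I$. Choose a
unit eigenvector $v$ of $K$ with $|\langle v|\psi\rangle|\ge d^{-1/2}$, let
$\lambda$ be its eigenvalue, and put $p(t)=\langle v|e^{-itN}|\psi\rangle$. Then
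\be
|p(t)-e^{-i\lambda t}p(0)|\le2\varepsilon\quad(t\in I),\qquad
|p(0)|\,|e^{-2\pi i\lambda}-e^{-2\pi i\eta}|\le\varepsilon .
\ee
The sum $P(t)=p(t+2\pi/d)-e^{-2\pi i\lambda/d}p(t)$ has the frequencies
$0,\dots,s$. Its modulus is at most $4\varepsilon$ on an interval of half-length
$\pi-b$, and so at most $4\varepsilon\cot^s[(\pi-b)/4]$ everywhere, by
Eq.~(\ref{bw}). Telescoping over the $d$ steps of a cycle, and using
$p(2\pi)=p(0)$, we get $|p(0)|\,|1-e^{-2\pi i\lambda}|\le d\sup|P|$. Hence
\be
\frac{2\sin\pi\eta}{\sqrt d}\le|p(0)|\,|1-e^{-2\pi i\eta}|
\le\varepsilon+4d\,\varepsilon\cot^s\frac{\pi-b}{4},
\ee
which implies Eq.~(\ref{res3}).

To obtain Eq.~(\ref{res4}), we first match the autocorrelation functions of the
orbits and then align the orbits by a change of basis. Put
$\epsilon=e^{-2\gamma_{r/2}d}$. Take the sum $R$ of Eq.~(\ref{up}) with
$\sigma=\pi r-\Delta$, for which $\rho^{rd}=\epsilon$, and write
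$R(u-\pi(r-2))=\sum_j\beta_jf_{\eta_j}(u)$. By Eq.~(\ref{fold}),
$|f_{\eta_j}-f_0|\lesssim\epsilon$ for $|u|\le2\pi-\Delta$. The coefficient of
$e^{-i(n+\eta_j)u}$ in the translated sum is
$(-1)^{j-1}e^{i\pi(r-2)\eta_j}|c_{rn+j-1}|$, whose phase does not depend on $n$.
It follows that $\sum_j|\beta_jf_{\eta_j}(0)|=1$. As the numbers $f_{\eta_j}(0)$
differ by exponentially small amounts, all of them are bounded away from zero
for large $d$. Thus
\be
A_j(u)=\frac{f_{\eta_j}(u)}{f_{\eta_j}(0)}=\sum_{n=0}^sp_{jn}e^{-i(n+\eta_j)u}
\qquad\text{satisfies}\qquad
|A_j(u)-A_1(u)|\lesssim\epsilon\quad(|u|\le2\pi-\Delta),
\label{auto}
\ee
where $p_{jn}\ge0$ and $\sum_np_{jn}=1$. Let $\psi=\sum_n\sqrt{p_{1n}}|n\rangle$
and $\psi(t)=e^{-itN}\psi$. Fix $j\ge2$, and let
$\chi(t)=e^{-it(N+\eta_j)}\sum_n\sqrt{p_{jn}}|n\rangle$.

Choose $u_1,\dots,u_{2d}\in I$ to maximize the modulus of the determinant formed
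by the $2d$ independent functions $e^{-int}$, $e^{-i(n+\eta_j)t}$ at these
points. By Cramer's rule, every linear combination $f$ of these functions obeys
\be
f(t)=\sum_{l=1}^{2d}L_l(t)f(u_l),\qquad|L_l(t)|\le1\quad(t\in I),
\label{fek}
\ee
with $L_l$ independent of $f$. Let $X$ and $Y$ be the $d\times2d$ matrices with
columns $\psi(u_l)$ and $\chi(u_l)$. The entries of $\Gamma=Y^\dag Y-X^\dag X$
are the values of $A_j-A_1$ at differences of the $u_l$. So the trace norm
satisfies $\|\Gamma\|_1\lesssim\epsilon$, by Eq.~(\ref{auto}). Choose a unitary
$W$ with $WYX^\dag\ge0$, and put $E=WY-X$. We use the Powers-St{\o}rmer
inequality \cite{ps}, which states that
$\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$ for $A,B\ge0$, where $\|\cdot\|_2$ is the
Hilbert-Schmidt norm. With $|X|=\sqrt{X^\dag X}$, polar decomposition gives
$\|YX^\dag\|_1\ge{\rm tr}(|Y||X|)$. Therefore
\be
\|E\|_2^2=\|X\|_2^2+\|Y\|_2^2-2\|YX^\dag\|_1
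\le\big\||X|-|Y|\big\|_2^2\le\|\Gamma\|_1 .
\label{E}
\ee

The matrix $Z=X^\dag E$ is also of the order of $\Gamma$. We have
$Z+Z^\dag=\Gamma-E^\dag E$. Since $EX^\dag$ is Hermitian, we also have
$ZS=SZ^\dag$ with $S=X^\dag X$. In an eigenbasis of $S$, with eigenvalues
$S_k\ge0$, this reads $(S_k+S_l)Z_{kl}=S_k(Z+Z^\dag)_{kl}$. Moreover $Z_{kl}=0$
if $S_k=0$, because $X$ then annihilates the $k$th basis vector. Hence
\be
\|Z\|_2\le\|Z+Z^\dag\|_2\le2\|\Gamma\|_1 .
\label{Z}
\ee
Put $\delta(t)=W\chi(t)-\psi(t)$. Equations (\ref{fek})--(\ref{Z}) give
$\|\delta(t)\|^2\lesssim\epsilon$ and
$|\langle\psi(t)|\delta(t)\rangle|\lesssim\epsilon$ throughout $I$. Now define
$K_j=W(N+\eta_j)W^\dag$. Since $e^{-itK_j}W\chi(0)=W\chi(t)$, we have
\be
e^{-itK_j}\psi=\psi(t)+\delta(t)-e^{-itK_j}\delta(0),\qquad
e^{itK_j}\psi(t)=\psi+\delta(0)-e^{itK_j}\delta(t).
\ee
It follows that
\be
\langle\psi(t)|e^{-itK_j}\psi\rangle-1=\langle\psi(t)|\delta(t)\rangle
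-\langle\psi|\delta(0)\rangle-\langle\delta(0)-e^{itK_j}\delta(t)|\delta(0)\rangle .
\ee
Each term on the right has modulus $\lesssim\epsilon$ on $I$. This proves
Eq.~(\ref{res4}). Together with Eq.~(\ref{res3}) and
$\varepsilon_\eta^2\le2\varepsilon'_\eta$, it gives Eq.~(\ref{res5}).

Let us see what these results mean for the oscillator. The state constructed for
ii) has no component on the top level, so the Hamiltonian of \cite{pati} evolves
it into $e^{-it/2}e^{-itN}\psi$. Thus $e^{-it{\cal N}_{1/2}}\psi$ represents the
physical state of the oscillator at every time outside the window, within the
error (\ref{res2}). At the end of each cycle it is exactly the oscillator's
vector, sign included, for both even and odd $d$.

For the clock problem, let $U=\sum_je^{-2\pi i\eta_j}\Pi_j$ be the spectral
decomposition of a unitary on a system of any finite dimension $D$. Consider the
time independent Hamiltonian
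\be
H_U=\sum_j\Pi_j\otimes{\cal N}_{\eta_j},\qquad 0\le H_U<d .
\label{HU}
\ee
It generates a step operator which applies $U$ once per cycle, in the manner of
Benioff's Hamiltonian models of computation \cite{ben}. By Eq.~(\ref{cyc}),
$e^{-2\pi iH_U}=U\otimes1$, so the clock is returned exactly. Take the state
$\psi$ of ii), which does not depend on $U$. For every unit vector $\xi$ of the
system, every integer $k$ and every $t\in I$, the orthogonality of the $\Pi_j$
gives
\be
\big\|e^{-i(t+2\pi k)H_U}(\xi\otimes\psi)-U^k\xi\otimes e^{-itN}\psi\big\|
\le\frac{8\sqrt d}{\cosh[(d-2)\Delta/4]-1}.
\label{control}
\ee
The error is exponentially small, and it grows neither with $D$ nor with the
number of cycles. The free clock and the task are those of \cite{wso}, and the
trade-off found there between the two errors is absent. The coupling differs,
since ${\cal N}_\eta-N$ is not a function of $\Phi$.

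For fixed $U\ne1$, no joint Hamiltonian can give the left side of
Eq.~(\ref{control}) a rate above $\gamma_1$, even during the first cycle. Indeed,
take for $\xi$ an eigenvector of $U$ with eigenvalue different from $1$. The
proof of Eq.~(\ref{res3}) then applies to $\xi\otimes\psi$ and $1\otimes N$, with
the overlap $d^{-1/2}$ replaced by $(Dd)^{-1/2}$. When $U$ has just the
eigenvalues $1$ and $e^{-2\pi i\eta}$, the rate $\gamma_1$ is attained by using
$K_j$ in Eq.~(\ref{HU}). Up to an overall phase, this covers every qubit gate. In
\cite{wso} the error is measured on the reduced state of the system. Under
$\Pi_1\otimes N+\Pi_2\otimes K$, the off-diagonal block of that state is
multiplied by $\langle e^{-itN}\psi|e^{-itK}\psi\rangle$, so its worst case error
in trace norm is $\varepsilon'_\eta(K,\psi)$. For Hamiltonians of this form,
Eq.~(\ref{res5}) therefore gives the optimal rate $2\gamma_1$ in that measure.

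Lastly, we consider the infinitesimal form of the problem. The derivative of
${\cal N}_\eta$ at $\eta=0$ is $i([N,\Phi]-i)$, which measures the failure of the
canonical commutation relation. That this relation holds approximately on
suitable states is known \cite{ms}, and the spectrum has been studied numerically
\cite{cot}. For Gaussian states the bound $\lesssim e^{-\pi d/4}$ was proved in
\cite{wso}. We show that
\be
\mu:=\min_{\|\psi\|=1}\big\|([N,\Phi]-i)\psi\big\|\simeq e^{-8Gd/\pi},
\label{res6}
\ee
where $G$ is Catalan's constant. The exact rate is thus $8G/\pi\approx2.33$,
against $\pi/4\approx0.79$. (Catalan's constant also governs the conditioning of
Fourier submatrices \cite{su}.)

For $k=n-n'\ne0$ we have
$\langle n|\Phi|n'\rangle=(2\pi/d)e^{ik\theta_0}/(q^k-1)$. Thus, after a change
of the phases of the number states, $i([N,\Phi]-i)$ has the matrix elements
$x/\sin x$ with $x=\pi(n-n')/d$, equal to $1$ on the diagonal. Replacing $n'$ by
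$s-n'$ preserves the singular values. By the beta integral
$\int_0^\infty v^{a-1}(1+v)^{-2}dv=\pi(1-a)/\sin\pi a$, with $a=(n+n'+1)/d$, the
new elements are $d\int_0^\infty y^{n+n'}(1+y^d)^{-2}dy$. This matrix is positive
definite. Setting $y=x^2$, we obtain
\be
\mu=\min_p\frac{d}{\sum_n|p_n|^2}\int_{-\infty}^\infty
\frac{|x|\,|p(x^2)|^2}{(1+x^{2d})^2}\,dx,\qquad p(y)=\sum_{n=0}^sp_ny^n\ne0 .
\label{ray}
\ee
The roots of $x^{2d}=-1$ in the upper half-plane are $\nu_k=ie^{i\alpha_k}$, with
$\alpha_k=\pi(2k+1-d)/2d$ and $k=0,\dots,s$. Let $V(x)=\prod_k(x+\nu_k)$, so that
$|V(\pm x)|^2=1+x^{2d}$ for real $x$. Pairing $\alpha_k$ with $-\alpha_k$ shows
that $i^{-d}V(ix)$ has nonnegative coefficients. The maximum of $|V|$ on the unit
circle is therefore $\Omega=|V(i)|=\prod_k2\cos(\alpha_k/2)\ge2$. By the midpoint
rule,
\be
\ln\Omega=\frac d\pi\int_{-\pi/2}^{\pi/2}\ln\Big(2\cos\frac\alpha2\Big)d\alpha+O(1/d)
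=\frac{2Gd}{\pi}+O(1/d).
\label{Om}
\ee

The integrand in Eq.~(\ref{ray}) is $|h(x)|^2$, where
$h(x)=\sqrt x\,p(x^2)/V(x)^2$ is analytic in the upper half-plane and is
$O(|x|^{-3/2})$ at infinity. Cauchy's formula and the Schwarz inequality give
$|h(\nu_k)|^2\le(4\pi\,{\rm Im}\,\nu_k)^{-1}\int|h|^2dx$, and
${\rm Im}\,\nu_k\ge1/d$. Since $\sum_n|p_n|^2=d^{-1}\sum_k|p(\nu_k^2)|^2$, we get
$\mu\ge4\pi\Omega^{-4}$.

For the opposite bound choose $p(x^2)=[V(x)^2-V(-x)^2]/x$, which is an even
polynomial in $x$ of degree at most $2s$. The integrand becomes $|1-B^2|^2/|x|$
with $B(x)=V(-x)/V(x)$. On the real axis $|B|=1$ and $|B'|\le2d/|1-x^2|$, while
$B^2=1$ at $0$ and at infinity. Hence $|1-B^2|\le6d\min(|x|,1/|x|)$, and the
integral is at most $72d^2$. Also $|V(i)V(-i)|=|1+i^{2d}|\le2$, so that
$|p(-1)|\ge\Omega^2-4\Omega^{-2}\ge\Omega^2/2$ and
$\sum_n|p_n|^2\ge\Omega^4/4d$. Altogether
\be
4\pi\,\Omega^{-4}\le\mu\le288\,d^4\,\Omega^{-4},
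\ee
and Eq.~(\ref{Om}) gives Eq.~(\ref{res6}).

To summarize, the modified phase shift operator follows the oscillator, on
suitable states, at all times outside a prescribed window. We have found the exact
exponential rate of the least error for one value of $\eta$, for finitely many,
and for all values at once. For one value of $\eta$ we have also found the optimum
over all Hamiltonians, and it is reached by the same shift operator in a different
basis. Two questions are left open. For $r>2$, the optimal rate over all
Hamiltonians is only located between $\gamma_{r/2}$ and $\gamma_1$, which agree up
to a relative error $O(\Delta^2)$ for short windows. We have also not decided
whether an exponential rate is possible when the coupling is restricted to a
function of $\Phi$.

\begin{thebibliography}{99}
\bibitem{pb} D. T. Pegg and S. M. Barnett, Europhys. Lett. {\bf 6}, 483 (1988);
Phys. Rev. A {\bf 39}, 1665 (1989).
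\bibitem{pati} A. K. Pati and S. V. Lawande, Phys. Rev. A {\bf 51}, 5012 (1995).
\bibitem{johal} R. S. Johal, {\it Phase shift operator and cyclic evolution in
finite dimensional Hilbert space}, arXiv:quant-ph/0003114.
\bibitem{swp} H. Salecker and E. P. Wigner, Phys. Rev. {\bf 109}, 571 (1958);
A. Peres, Am. J. Phys. {\bf 48}, 552 (1980).
\bibitem{mal} A. S. L. Malabarba, A. J. Short and P. Kammerlander,
New J. Phys. {\bf 17}, 045027 (2015).
\bibitem{wh} M. P. Woods and M. Horodecki, Phys. Rev. X {\bf 13}, 011016 (2023),
arXiv:1912.05562.
\bibitem{wso} M. P. Woods, R. Silva and J. Oppenheim, Ann. Henri Poincar\'e
{\bf 20}, 125 (2019), arXiv:1607.04591.
\bibitem{dolph} C. L. Dolph, Proc. IRE {\bf 34}, 335 (1946);
G. J. van der Maas, J. Appl. Phys. {\bf 25}, 121 (1954).
\bibitem{barnett} A. H. Barnett, SIAM Rev. {\bf 64}, 105 (2022), arXiv:2004.09643.
\bibitem{slepian} D. Slepian, Bell Syst. Tech. J. {\bf 57}, 1371 (1978).
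\bibitem{red} R. M. Redheffer, Adv. Math. {\bf 24}, 1 (1977).
\bibitem{ps} R. T. Powers and E. St{\o}rmer, Commun. Math. Phys. {\bf 16}, 1 (1970).
\bibitem{ben} P. Benioff, J. Stat. Phys. {\bf 29}, 515 (1982).
\bibitem{ms} S. Massar and P. Spindel, Phys. Rev. Lett. {\bf 100}, 190401 (2008).
\bibitem{cot} N. Cotfas and D. Dragoman, arXiv:1205.6302;
N. Cotfas, arXiv:2509.22753.
\bibitem{su} R. Shah and J. Urschel, arXiv:2604.15135.
\end{thebibliography}
\end{document}
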